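\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\stepcounter{section}\begin{center}\textbf{\thesection. #1}\end{center}}

\begin{document}

\begin{center}
\begin{large}
\textbf{The Sharp Speed Limit for Holographic Entanglement\\ in Planar Symmetric Spacetimes}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the optimal bound for the growth rate of holographic entanglement entropy in planar symmetric, asymptotically anti-de Sitter spacetimes satisfying the dominant energy condition. The rate never exceeds its late time value in the Schwarzschild black brane of the same energy. This holds in every dimension, at every time, and for regions of any size and shape. It establishes a conjecture of Folkestad and Dhumuntarao, as well as the conjectures of Liu and Suh for neutral states with such a dual. We also show that isotropy is necessary, by constructing homogeneous vacuum spacetimes in which the normalized rate is arbitrarily large.
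\end{abstract}

\head{Introduction}

Liu and Suh [1,2] have conjectured that a spatially uniform state of a relativistic field theory can entangle a region with its complement only at a limited rate. Let $S(t)$ be the entanglement entropy of a region with boundary $\Gamma$ in $d$-dimensional Minkowski space, let $s$ be the equilibrium entropy density, and set
\begin{equation*}
\mathfrak{R}=\frac{1}{s|\Gamma|}\frac{dS}{dt}.
\end{equation*}
They proposed that $\mathfrak{R}\leq 1$ at all times, even for anisotropic states, and that once local equilibrium has been reached
\begin{equation}\label{vS}
\mathfrak{R}\leq v_{S}:=\frac{\sqrt{d}\,(d-2)^{\frac{1}{2}-\frac{1}{d}}}{(2d-2)^{1-\frac{1}{d}}}.
\end{equation}
Here $v_{S}$ is the late time rate for the Schwarzschild black brane [1,3]. It equals $1$, $0.687\ldots$, $0.620\ldots$ for $d=2,3,4$. In a holographic theory $4GS$ is the area of the HRT surface [4,5], an extremal surface of codimension two which ends on $\Gamma$ at the conformal boundary of an asymptotically anti-de Sitter (AdS) spacetime. The conjectures then become geometric inequalities for solutions of the Einstein equations.

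Most previous results concern large regions. Casini, Liu, and Mezei [6] bounded the rate by $1$ in the regime of linear growth, and Hartman and Afkhami-Jeddi [7] did so for the extensive part of the entropy of large convex regions. For holographic quenches Mezei [8,9] obtained (\ref{vS}) in the scaling limit of large regions and late times, see also [10], while Li and Yang [11] treated static two-sided black holes. The closest work to ours is that of Folkestad and Dhumuntarao [12], who consider regions of finite size in general planar symmetric spacetimes obeying the dominant energy condition. Taking for $s$ the entropy density of the neutral equilibrium state, they prove $|\mathfrak{R}|\leq 1$ when $d=2$. When $d\geq 3$ they prove it for balls and strips, provided that the matter consists of a thin shell and Maxwell fields, and they conjecture that this restriction on the matter is unnecessary.

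Here we prove their conjecture, for regions of arbitrary shape and with $1$ replaced by the optimal constant $v_{S}$. Thus for neutral states the stronger inequality (\ref{vS}) holds at all times, however far the state is from equilibrium. The method also gives a bound after equilibration for charged states (Section 4). In the opposite direction, we show that for $d\geq 3$ no bound on $\mathfrak{R}$ holds among anisotropic states (Section 5).

A planar symmetric spacetime is a product $\mathcal{M}=Q\times Y$ with a smooth metric
\begin{equation*}
g=q+r^{2}h,\qquad q=-\Omega^{2}du\,dv,
\end{equation*}
where $(Y,h)$ is $\mathbb{R}^{d-1}$ or a flat quotient, $d\geq 2$, and $r$, $\Omega$ are positive functions on the Penrose diagram $Q$. We take $Q$ to be an open subset of the $(u,v)$-plane which meets each coordinate line in a connected set, with $\partial_{u}$, $\partial_{v}$ future directed, and we require that each point of $Q$ lie on a complete spacelike curve. The Einstein equations are
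\begin{equation*}
\mathrm{Ric}-\frac{1}{2}Rg-\frac{d(d-1)}{2}g=8\pi G\,\mathcal{T},
\end{equation*}
and the Misner-Sharp mass $\mu$ [13] is defined by
\begin{equation}\label{MS}
|\nabla r|^{2}=r^{2}-\mu r^{2-d}.
\end{equation}
We say that $\mathcal{M}$ is asymptotically AdS, with mass $M$ at time $t=0$, if an open subset of $Q$ has coordinates $|t|<t_{0}$ and $0<z=1/r<z_{0}$ in which
\begin{equation}\label{asym}
g=z^{-2}\left(-A^{2}f\,dt^{2}+f^{-1}dz^{2}+h\right),\qquad f=1-\mu z^{d}>0,
\end{equation}
where $A\rightarrow 1$ and $\mu\rightarrow M$ as $(t,z)\rightarrow(0,0)$. We arrange that in this chart $\partial_{t}$ is future directed, $r_{,u}<0<r_{,v}$, and $(u,v)\rightarrow(0,0)$ as $(t,z)\rightarrow(0,0)$. The energy density of the boundary state, and the entropy density of the neutral equilibrium state with this energy, are
\begin{equation*}
\mathcal{E}=\frac{(d-1)M}{16\pi G},\qquad s=\frac{M^{(d-1)/d}}{4G}.
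\end{equation*}

Let $X$ be an immersed spacelike $n$-dimensional submanifold which is extremal, meaning that its mean curvature vector vanishes. It is said to be anchored at time $t=0$ on a closed $(n-1)$-dimensional submanifold $\Gamma\subset Y$ if the following two conditions hold. First, $X$ is the union of a compact set and an end, parametrized by small $z>0$ and $\xi\in\Gamma$, on which the time $t$ and the position $x\in Y$ have the usual expansions
\begin{equation}\label{exp}
t=\frac{P(\xi)}{n+1}z^{n+1}+o(z^{n+1}),\qquad x=\xi+O(z^{2}).
\end{equation}
The first derivatives of the two error terms are to be $o(z^{n})$ and $O(z)$ respectively. Second, $X$ lies in $\{v\leq 0\leq u\}$, so that none of its points is timelike related to the boundary slice $t=0$. This is a standard property of HRT surfaces [14,15]. Components of $X$ which do not reach $\Gamma$ play no role and are discarded. We allow $X$ to have a boundary in the region $\{r_{,u}\geq 0\geq r_{,v}\}$, so that surfaces running to a second conformal boundary are included, after being cut off near that boundary. Strips are included by making $Y$ periodic along their length.

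If $\eta$ denotes the conormal of $X\cap\{z=\zeta\}$ pointing towards infinity, then (\ref{asym}) and (\ref{exp}) give
\begin{equation*}
\mathcal{F}(X):=\lim_{\zeta\rightarrow 0}\int_{X\cap\{z=\zeta\}}g(\partial_{t},\eta)=\int_{\Gamma}P.
\end{equation*}
Since $X$ is extremal, this boundary term is the entire first variation of its area when $\Gamma$ is translated in time (see [12]). Accordingly, when $n=d-1$ we write $dS/dt=\mathcal{F}(X)/4G$. We will prove\medskip

\textbf{Theorem 1.} \textit{Let $\mathcal{M}$ be a planar symmetric, asymptotically AdS spacetime of mass $M$ satisfying the dominant energy condition. If $X$ is an extremal surface of dimension $d/2\leq n\leq d-1$ anchored on $\Gamma$, then at every point of $\Gamma$}
\begin{equation}\label{main}
|P|\leq c_{n}M^{n/d},\qquad c_{n}^{2}=\frac{\theta^{\theta}}{(1+\theta)^{1+\theta}},\qquad \theta=\frac{2n}{d}-1,
\end{equation}
\textit{where $0^{0}=1$. The constant $c_{n}$ is optimal. In particular $c_{d-1}=v_{S}$, and}
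\begin{equation*}
\left|\frac{dS}{dt}\right|\leq v_{S}\,s\,|\Gamma|.
\end{equation*}

The surface $X$ need not have any symmetry, nor have least area. The bound therefore holds on every branch of extremal surfaces, and is unaffected by transitions between branches. The case $n=2$ bounds the growth of spacelike Wilson loops of any shape for $d=3,4$. Circular loops were treated in [12], for general matter when $d=4$ and for thin shells when $d=3$.

Folkestad and Dhumuntarao compare two Hawking masses along a planar symmetric slice containing $X$, a technique also used by Engelhardt and Folkestad [16] for the growth of maximal volumes. The use of such masses in this problem is due to these authors. However, for a general region there is no planar symmetric slice containing $X$. We will instead use the mass to construct a foliation of spacetime which is independent of $X$, and whose leaves are barriers for all extremal surfaces at once. General results on such barriers may be found in the work of Engelhardt and Wall [17].

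\head{A Foliation Determined by the Misner-Sharp Mass}

We first record the Einstein equations along a planar symmetric slice. Let $(N,e)$ be an orthonormal frame along a spacelike curve in $Q$, with $e$ tangent to the curve and $N$ future directed. Put
\begin{equation*}
\alpha=e(r),\qquad \beta=-N(r),\qquad
\rho=\frac{8\pi G}{d-1}\mathcal{T}(N,N),\qquad j=\frac{8\pi G}{d-1}\mathcal{T}(N,e).
\end{equation*}
Then $\nabla r=\alpha e+\beta N$ and $|\nabla r|^{2}=\alpha^{2}-\beta^{2}$, while the dominant energy condition gives $\rho\geq|j|$. The product of the curve with $Y$ has second fundamental form $k=\nabla N$, with eigenvalues
\begin{equation*}
k_{a}=g(\nabla_{e}N,e),\qquad k_{b}=-\beta/r,
\end{equation*}
the second of multiplicity $d-1$. The components of the Einstein equations along $Q$ read
\begin{equation*}
-\nabla^{2}r+\left(\Box_{q}r-r-\frac{d-2}{2}\mu r^{1-d}\right)q=\frac{8\pi G}{d-1}\,r\,\mathcal{T}|_{Q},
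\end{equation*}
so that
\begin{equation}\label{hess}
\nabla^{2}r(e,e)=r+\frac{d-2}{2}\mu r^{1-d}-r\rho,\qquad \nabla^{2}r(e,N)=-rj.
\end{equation}
Differentiating (\ref{MS}) along the curve, and using $e(\beta)=rj-\alpha k_{a}$, we obtain
\begin{align}
e(\mu)&=2r^{d-1}(\alpha\rho+\beta j),\label{dmu}\\
e(r^{n-1}\beta)&=r^{n}j-r^{n-1}\alpha\left(k_{a}+(n-1)k_{b}\right).\label{dK}
\end{align}

Equation (\ref{dmu}) is the familiar variation formula for the mass [13,18], and it implies that $\mu\geq 0$. Indeed, suppose that $\mu(p)<0$, and orient a complete spacelike curve through $p$ so that $\alpha(p)>0$. As long as $\mu<0$ we have $\alpha>|\beta|$, and hence $e(\mu)\geq 0$. In the direction $-e$ it follows that $\mu\leq\mu(p)$ and $\alpha^{2}\geq|\mu(p)|r(p)^{2-d}$. Then $r$ reaches zero after a finite length, which is impossible. This is our only use of completeness.

We now choose the slices by prescribing $r^{n-1}\beta$ as a function of the mass. Fix $\varepsilon>0$ and define functions on $Q$ by
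\begin{equation}\label{choice}
K(\mu)=c_{n}(\mu+\varepsilon)^{n/d},\qquad \beta=K(\mu)r^{1-n},\qquad b=\frac{1}{2K'(\mu)}.
\end{equation}
In terms of $\nu=(\mu+\varepsilon)/(1+\theta)$, the value of $c_{n}$ gives
\begin{equation*}
b^{2}=\theta^{-\theta}\nu^{1-\theta},\qquad 2bK=2\nu,\qquad 2bK-\mu=(1-\theta)\nu+\varepsilon.
\end{equation*}
Since $0\leq\theta<1$, the weighted inequality of arithmetic and geometric means shows that
\begin{equation*}
b^{2}r^{2n-d}=\theta^{-\theta}(r^{d})^{\theta}\nu^{1-\theta}\leq r^{d}+(1-\theta)\nu.
\end{equation*}
Consequently
\begin{equation}\label{key}
|\nabla r|^{2}+\beta^{2}-(br^{n+1-d}-\beta)^{2}
=r^{2-d}\left(r^{d}+2bK-\mu-b^{2}r^{2n-d}\right)\geq\varepsilon r^{2-d}.
\end{equation}
In particular $\alpha:=(|\nabla r|^{2}+\beta^{2})^{1/2}$ is smooth and positive throughout $Q$, including the trapped region.

On the open set $Q_{-}=\{r_{,u}<0\}$ there is a unique orthonormal frame for which $N-e$ and $N+e$ are positive multiples of $\partial_{u}$ and $\partial_{v}$, and $(N-e)r=-(\alpha+\beta)$. The product of $(N-e)r$ and $(N+e)r$ is $-|\nabla r|^{2}$, so $(N+e)r=\alpha-\beta$. Thus $e(r)=\alpha$ and $N(r)=-\beta$, in agreement with our earlier notation. The integral curves of $e$, which will be called leaves, foliate $Q_{-}$. From $g(N-e,N+e)=-2$ we find that they are the solutions of
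\begin{equation}\label{ode}
\frac{dv}{du}=-\frac{4\Omega^{2}}{(\alpha+\beta)^{2}}\,y^{2},\qquad y:=-\Omega^{-2}r_{,u}.
\end{equation}
Along a leaf we have $e(r^{n-1}\beta)=e(\mu)/2b$. Equations (\ref{dmu}) and (\ref{dK}) then combine to give
\begin{equation*}
b\,r^{n-d}\alpha\left(k_{a}+(n-1)k_{b}\right)=(br^{n+1-d}-\beta)j-\alpha\rho.
\end{equation*}
By (\ref{key}) the coefficient of $j$ is less than $\alpha$ in absolute value. Since $\rho\geq|j|$, we conclude that
\begin{equation}\label{convex}
k_{a}+(n-1)k_{b}\leq 0,\qquad k_{b}<0.
\end{equation}

These two inequalities yield a maximum principle, in the same way as for minimal submanifolds of higher codimension in Riemannian geometry [19]. Let $\Pi$ be an $n$-plane orthogonal to $N$, and let $\lambda\in[0,1]$ be the squared length of the projection of $e$ onto $\Pi$. Then
\begin{equation*}
\mathrm{Tr}_{\Pi}k=\lambda\left(k_{a}+(n-1)k_{b}\right)+(1-\lambda)nk_{b}\leq 0.
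\end{equation*}
Now let $T$ be a smooth function on an open subset of $Q_{-}$ with $e(T)=0$ and $N(T)>0$. Functions on $Q$ will be regarded as functions on $\mathcal{M}$. We have $\nabla T=-N(T)N$, and so $\nabla^{2}T=-N(T)k$ on vectors orthogonal to $N$. At a point of an extremal surface $X$ choose an orthonormal tangent basis with $E_{2},\ldots,E_{n}$ orthogonal to $N$. Write $E_{1}=\cosh\psi\,E+\sinh\psi\,N$, where $E$ is a unit vector orthogonal to $N$. The vectors $E,E_{2},\ldots,E_{n}$ form an orthonormal basis of a plane $\Pi$ as above, and since $X$ is extremal
\begin{align*}
\Delta_{X}T=\sum_{i=1}^{n}\nabla^{2}T(E_{i},E_{i})
={}&-N(T)\mathrm{Tr}_{\Pi}k+\sinh 2\psi\,\nabla^{2}T(E,N)\\
&+\sinh^{2}\psi\left(\nabla^{2}T(E,E)+\nabla^{2}T(N,N)\right).
\end{align*}
Moreover $|\nabla_{X}T|=N(T)|\sinh\psi|$. Hence $\Delta_{X}T\geq-C|\nabla_{X}T|$ locally on $X$, and Hopf's strong maximum principle ([20], Theorem 3.5) applies. This proves\medskip

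\textbf{Theorem 2.} \textit{Under the dominant energy condition, the foliation of $Q_{-}$ defined by (\ref{choice}) satisfies (\ref{convex}). For any foliation satisfying (\ref{convex}), let $T$ be a smooth local function which is constant on the leaves and has $N(T)>0$. Then the restriction of $T$ to an $n$-dimensional extremal surface is constant near each of its interior local maxima.}

\head{The Growth Rate of Extremal Surfaces}

To prove Theorem 1 we will show that $X$ cannot cross to the future of a leaf which starts just above its end. Some care is needed, since leaves may run into a singularity and $X$ may leave $Q_{-}$. We deal with both possibilities by extending the foliation to the whole $(u,v)$-plane.

We may assume that $X$ is connected. In the chart (\ref{asym}) the inward unit tangent $-e$ of a leaf has components $z^{2}\alpha$ along $\partial_{z}$ and $z^{2}\beta/(Af)$ along $\partial_{t}$. The leaves therefore satisfy
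\begin{equation}\label{slope}
\frac{dt}{dz}=\frac{\beta}{Af\alpha}=\frac{K(\mu)z^{n}}{Af\sqrt{f+K(\mu)^{2}z^{2n}}}.
\end{equation}
Fix $K_{1}>K(M)$. Near $(t,z)=(0,0)$ the right-hand side lies between $0$ and $K_{1}z^{n}$. Hence there is $z_{1}>0$ such that, for all small $\zeta>0$, the leaf through the point $p_{0}$ with $(t,z)=(2\zeta,\zeta)$ contains a segment $\gamma$ which is a graph over $[\zeta,z_{1}]$, and on which
\begin{equation}\label{leaf}
t\leq 2\zeta+\frac{K_{1}}{n+1}z^{n+1}.
\end{equation}
Let $(u_{0},v_{0})$ be the null coordinates of $p_{0}$. Let $Z$ be the compact surface obtained from $X$ by removing the portion $z<\zeta$ of its end. The line $t=2z$ is timelike near $z=0$, so $v_{0}>0$. By (\ref{exp}) the new boundary of $Z$ has $t<2\zeta$, and thus $u<u_{0}$. It follows that
\begin{equation}\label{bdry}
v\leq v_{0}\ \text{ on }Z,\qquad\quad u\leq u_{0}\ \text{ or }\ y\leq 0\ \text{ at each point of }\partial Z.
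\end{equation}

Choose a compact neighborhood $B\subset Q$ of the union of $\gamma$ and the projection of $Z$. The $uu$-component of the Einstein equations is the Raychaudhuri equation
\begin{equation*}
y_{,u}=\frac{8\pi G}{d-1}\,\Omega^{-2}r\,\mathcal{T}_{uu}\geq 0.
\end{equation*}
We claim that there is a constant $L$ such that for all $p,p'\in B$
\begin{equation}\label{lip}
y(p')-y(p)\leq L\,D(p,p'),\qquad D(p,p'):=|v(p')-v(p)|+(u(p')-u(p))_{+}.
\end{equation}
On a compact convex subset of $Q$ such an estimate follows by integrating along segments, because $y_{,u}\geq 0$. If it failed on $B$, there would be pairs with $y(p_{i}')-y(p_{i})>iD(p_{i},p_{i}')$. Then $D(p_{i},p_{i}')\rightarrow 0$, and a subsequence would converge to a pair of points on the same line $v=\mathrm{const}$. The segment joining them lies in $Q$ and has a compact convex neighborhood there. This is a contradiction, and the claim follows.

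As in McShane's extension of Lipschitz functions [21], set
\begin{equation*}
\tilde{y}(p)=\max_{p'\in B}\left(y(p')-L\,D(p,p')\right),\qquad p\in\mathbb{R}^{2}.
\end{equation*}
This function is Lipschitz, bounded above, and nondecreasing in $u$. By (\ref{lip}) it agrees with $y$ on $B$. Let $\chi\geq 0$ be a smooth function of compact support which equals $4\Omega^{2}(\alpha+\beta)^{-2}$ on $B$, and consider
\begin{equation}\label{ext}
\frac{dv}{du}=-\chi\,(\tilde{y}_{+})^{2}.
\end{equation}
The right-hand side is bounded and Lipschitz. The solutions are therefore nonincreasing graphs which foliate the plane, and by (\ref{ode}) they coincide with the leaves in $B\cap Q_{-}$. Let $\tau(p)$ be the value at $u=u_{0}$ of the solution through $p$. Then $\tau$ is continuous, strictly increasing in $v$, nondecreasing in $u$, and equal to $v_{0}$ on $\gamma$.

The essential property of this extension is that
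\begin{equation}\label{inside}
\tau(p)>v_{0}\geq v(p)\qquad\text{implies}\qquad u(p)>u_{0}\ \text{ and }\ \tilde{y}(p)>0.
\end{equation}
Indeed, the solution through such a point must cross the line $v=v_{0}$ at some $u_{1}\in(u_{0},u(p)]$, and there $\tilde{y}(u_{1},v_{0})\geq y(p_{0})>0$. Along the solution we have almost everywhere
\begin{equation*}
\frac{d}{du}\tilde{y}(u,v(u))\geq-L\left|\frac{dv}{du}\right|\geq-C\tilde{y}_{+},
\end{equation*}
so $\tilde{y}$ remains positive for $u\geq u_{1}$.

Suppose now that $\max_{Z}\tau>v_{0}$. By (\ref{bdry}) and (\ref{inside}), every point at which the maximum is attained is interior to $Z$ and projects to a point $p\in Q_{-}$. Near $p$ equation (\ref{ext}) is the smooth equation (\ref{ode}). The value of its solutions at $u=u(p)$ defines a smooth function $T$ with $e(T)=0$ and $N(T)>0$, and $\tau$ is a strictly increasing function of $T$. By Theorem 2 the set on which $\tau|_{Z}$ is maximal is open. As it is also closed it must be all of $Z$, which is absurd because it does not meet $\partial Z$. Thus $\tau\leq v_{0}$ on $Z$.

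In the chart (\ref{asym}) both $u$ and $v$ increase strictly with $t$, and hence so does $\tau$. It follows that (\ref{leaf}) holds on the end of $X$ for $\zeta\leq z\leq z_{1}$. Since $z_{1}$ does not depend on $\zeta$ we may let $\zeta\rightarrow 0$, and comparison with (\ref{exp}) gives $P\leq K_{1}$. Letting $K_{1}\rightarrow K(M)$ and then $\varepsilon\rightarrow 0$ yields
\begin{equation*}
P\leq c_{n}M^{n/d}.
\end{equation*}
All of our hypotheses are invariant under the time reversal $(u,v,t)\mapsto(-v,-u,-t)$, which changes the sign of $P$. This establishes (\ref{main}).

Optimality is shown by the surfaces of Hartman and Maldacena [3] in the two-sided Schwarzschild black brane, where $\mu\equiv M>0$. For a constant $K>0$, consider the spacelike curve entering from the boundary with
\begin{equation*}
\beta=Kr^{1-n},\qquad \alpha^{2}=r^{2-2n}\left(K^{2}+r^{2n}-Mr^{2n-d}\right).
\end{equation*}
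By (\ref{dK}) its product with a flat $(n-1)$-torus in $Y$ is extremal, and by (\ref{slope}) it has $P=K$. An elementary computation gives
\begin{equation}\label{sup}
\sup_{r>0}\left(Mr^{2n-d}-r^{2n}\right)=c_{n}^{2}M^{2n/d}.
\end{equation}
Hence for every $K<c_{n}M^{n/d}$ the curve meets a simple zero of $\alpha^{2}$ behind the horizon, turns around, and continues to the second boundary. So $c_{n}$ cannot be lowered, and the proof of Theorem 1 is complete.

\head{Growth After Equilibration}

If the state carries charge then its equilibrium entropy density $s_{\mathrm{eq}}$ is smaller than $s$. With $\mathfrak{R}$ normalized by $s_{\mathrm{eq}}$, inequality (\ref{vS}) is known to fail at early times in some examples [1]. We do not decide whether $\mathfrak{R}\leq 1$ holds at early times for isotropic charged states. At later times, however, Theorem 2 gives a bound which is uniform in the region. In the quenches considered by Liu and Suh, the spacetime after advanced time $v=0$ is a static black brane
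\begin{equation}\label{static}
g=-r^{2}f(r)dv^{2}+2\,dv\,dr+r^{2}h,\qquad v>0,\quad r>0,
\end{equation}
where $f=1-Mr^{-d}+o(r^{-d})$ at infinity. If $r_{h}$ is the largest zero of $f$, then $s_{\mathrm{eq}}=r_{h}^{d-1}/4G$. Let $n=d-1$ and define the entanglement velocity $v_{E}\geq 0$ by
\begin{equation*}
v_{E}^{2}\,r_{h}^{2n}=\sup_{r>0}\left(-r^{2n}f\right).
\end{equation*}
The null energy condition states that $f$ is a convex function of $r^{-d}$. It implies that $f\geq 1-(r_{h}/r)^{d}$ for $r\leq r_{h}$, and so by (\ref{sup}) that $v_{E}\leq v_{S}$, as was shown by Mezei [8].

Given $c>v_{E}$ set $K=c\,r_{h}^{n}$, and foliate (\ref{static}) by the curves with
\begin{equation*}
\beta=Kr^{1-n},\qquad \alpha^{2}=r^{2}f+\beta^{2}\geq(c^{2}-v_{E}^{2})r_{h}^{2n}r^{2-2n},\qquad\alpha>0.
\end{equation*}
Here the Hessian of $r$ on $Q$ is a multiple of $q$, so $j=0$ by (\ref{hess}), and (\ref{convex}) follows from (\ref{dK}). We also have $e(v)=N(v)=(\alpha+\beta)^{-1}$. Therefore
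\begin{equation*}
T=v+\int_{r}^{\infty}\frac{dr}{\alpha(\alpha+\beta)}
\end{equation*}
satisfies $e(T)=0$ and $N(T)=1/\alpha$. By the lower bound for $\alpha$, the integral has a finite limit $t_{c}$ as $r\rightarrow 0$.

Let $X$ be anchored at a time $t_{1}\geq t_{c}$, so that $v\leq t_{1}$ on $X$ and $T\rightarrow t_{1}$ along its end. For each $\varepsilon>0$, the subset of $X$ on which $T$ is defined and at least $t_{1}+\varepsilon$ lies in $\{\varepsilon\leq v\leq t_{1}\}$ and stays away from infinity, and so it is compact. If $T$ exceeded $t_{1}$ somewhere on $X$, it would thus attain an interior maximum. By Theorem 2 it would then be constant on a whole component of $X$, contrary to its behavior at infinity. Hence $T\leq t_{1}$, and (\ref{slope}) gives $P\leq K$. In summary we have\medskip

\textbf{Theorem 3.} \textit{Suppose that for $v>0$ the spacetime is given by (\ref{static}) and satisfies the null energy condition. For each $c>v_{E}$ there is a time $t_{c}$, depending only on $c$, $d$, and $f$, after which}
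\begin{equation*}
\frac{dS}{dt}\leq c\,s_{\mathrm{eq}}|\Gamma|
\end{equation*}
\textit{for regions of every size and shape. In particular if $v_{E}<v_{S}$, then (\ref{vS}) holds with the normalization $s_{\mathrm{eq}}$ after a finite time which is independent of the region.}\medskip

The corresponding inequality in the scaling limit of large regions and late times is that of [8,9]. Theorem 3 requires no such limit, and makes no use of the geometry for $v\leq 0$.

\head{Anisotropic States}

It remains to examine homogeneous states which are not isotropic. The entropy of a strip is known to respond linearly to an anisotropic pressure [22,23], whereas the energy of a gravitational wave is quadratic in its amplitude. We will use this difference to construct exact vacuum solutions with large $\mathfrak{R}$.

Let $d\geq 3$ and $Y=\mathbb{R}\times\mathbb{T}^{d-2}$, with coordinate $x$ on the first factor. On $(0,\infty)\times Y$ consider initial data
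\begin{equation*}
g_{0}=\frac{dr^{2}}{\alpha^{2}}+r^{2}h,\qquad
k=\mathrm{diag}\left(k_{a},\ k_{b}+(d-2)\sigma,\ k_{b}-\sigma,\ldots,k_{b}-\sigma\right).
\end{equation*}
All functions depend only on $r$, and the first two eigenvalues of $k$ belong to the $r$ and $x$ directions. Define $\mu$ by $\alpha^{2}=r^{2}-\mu r^{2-d}+r^{2}k_{b}^{2}$. The scalar curvature of $g_{0}$ is $-(d-1)r^{1-d}(r^{d-2}\alpha^{2})'$, and
\begin{equation*}
(\mathrm{Tr}\,k)^{2}-|k|^{2}=(d-1)\left(2k_{a}k_{b}+(d-2)k_{b}^{2}-(d-2)\sigma^{2}\right).
\end{equation*}
The vacuum momentum and Hamiltonian constraints thus reduce to
\begin{equation}\label{constraints}
k_{a}=(rk_{b})',\qquad \mu'=(d-2)r^{d-1}\sigma^{2}.
\end{equation}

For each $r_{*}>0$ the slice contains a minimal hypersurface $X_{r_{*}}$, invariant under the torus, which has its turning point at $r=r_{*}$ and ends on the two edges of a strip. Its angle $\varphi$ with the radial direction obeys the conservation law $r^{d-1}\sin\varphi=r_{*}^{d-1}$, so that it is given by
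\begin{equation}\label{strip}
|x|=\int_{1}^{r/r_{*}}\frac{d\lambda}{\lambda\,\alpha(r_{*}\lambda)\sqrt{\lambda^{2d-2}-1}}.
\end{equation}
Put $w=r^{d-1}\cos\varphi=(r^{2d-2}-r_{*}^{2d-2})^{1/2}$. Using the first equation of (\ref{constraints}), we find that
\begin{equation}\label{trace}
\begin{split}
\mathrm{Tr}_{X_{r_{*}}}k&=\cos^{2}\varphi\left(rk_{b}'-(d-2)\sigma\right)+(d-1)k_{b}\\
&=\cos^{2}\varphi\left(\frac{r(wk_{b})'}{w}-(d-2)\sigma\right).
\end{split}
\end{equation}
Now fix $r_{*}\leq 1/2$, and a smooth function $\phi$ equal to $0$ for $r\leq 1$ and to $1$ for $r\geq 2$. For $\delta>0$ set
\begin{equation*}
k_{b}=-\frac{\delta\phi}{w},\qquad \sigma=-\frac{\delta\,r\phi'}{(d-2)w},
\end{equation*}
both being zero for $r\leq 1$. Define $k_{a}$ and $\mu$ by (\ref{constraints}), with $\mu=0$ for $r\leq 1$. For $r\geq 2$ the mass then has the constant value
\begin{equation}\label{mass}
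M=\frac{\delta^{2}}{d-2}\int_{1}^{2}\frac{r^{d+1}(\phi')^{2}}{w^{2}}\,dr\leq C\delta^{2},
\end{equation}
where $C$ is independent of $r_{*}$. The function $\alpha^{2}-r^{2}$ vanishes for $r\leq 1$, and together with its derivative it is $O(\delta^{2})$, uniformly in $r$ and $r_{*}$. For small $\delta$ we therefore have smooth complete vacuum initial data with $\alpha>0$ and $\alpha'>0$.

The maximal development [24] of these data is a vacuum spacetime, invariant under translations of $Y$. For $r\geq 2$ we have $\sigma=0$, and the data are those induced on the graph
\begin{equation*}
\frac{dt}{dz}=-\frac{rk_{b}}{f\alpha}=\delta z^{d-1}(1+o(1))
\end{equation*}
in the Schwarzschild black brane of mass $M$. The development may thus be continued by this metric to a neighborhood of the boundary slice $t=0$. By (\ref{trace}) the minimal hypersurface $X_{r_{*}}$ is extremal in spacetime, and the last formula shows that it has $P=\delta$.

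Moreover $X_{r_{*}}$ is the surface which computes the entropy. Because $\alpha'>0$, the right-hand side of (\ref{strip}) has negative derivative with respect to the turning radius, and decreases from $\infty$ to $0$ as this radius goes from $0$ to $r$. Keeping the data fixed and varying the turning radius, we obtain a foliation of the slice by minimal hypersurfaces. Its unit normal is divergence free, so $X_{r_{*}}$ minimizes area in its homology class within the slice. Under the null energy condition, an extremal surface which minimizes area in a Cauchy slice has least area among homologous extremal surfaces with the same boundary, by the focusing argument of Wall [14]. Hence $X_{r_{*}}$ is the HRT surface of its strip.

Finally, (\ref{mass}) gives
\begin{equation*}
\mathfrak{R}=\frac{P}{M^{(d-1)/d}}\geq C^{-(d-1)/d}\,\delta^{-(d-2)/d},
\end{equation*}
which tends to infinity as $\delta\rightarrow 0$. This estimate is independent of $r_{*}$, while by (\ref{strip}) the width of the strip tends to infinity as $r_{*}\rightarrow 0$. We arrive at\medskip

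\textbf{Theorem 4.} \textit{For each $d\geq 3$ there are spatially homogeneous, asymptotically AdS vacuum spacetimes, and strips on their conformal boundaries, for which $\mathfrak{R}$ is arbitrarily large. The strips may be taken arbitrarily wide compared with the thermal scale $M^{-1/d}$.}\medskip

Thus the conjecture $\mathfrak{R}\leq 1$ fails for anisotropic states, even in pure gravity, and isotropy cannot be dropped from Theorem 1. There is no conflict with [6,7]. Those results concern the extensive part of the entropy, whereas Theorem 4 concerns its instantaneous derivative.

\begin{center}
\textbf{References}
\end{center}

\begingroup
\parindent=0pt
\parskip=\medskipamount

[1] H. Liu, S. J. Suh, Phys. Rev. Lett. \textbf{112}, 011601 (2014).

[2] H. Liu, S. J. Suh, Phys. Rev. D \textbf{89}, 066012 (2014).

[3] T. Hartman, J. Maldacena, JHEP \textbf{05}, 014 (2013).

[4] S. Ryu, T. Takayanagi, Phys. Rev. Lett. \textbf{96}, 181602 (2006).

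[5] V. Hubeny, M. Rangamani, T. Takayanagi, JHEP \textbf{07}, 062 (2007).

[6] H. Casini, H. Liu, M. Mezei, JHEP \textbf{07}, 077 (2016).

[7] T. Hartman, N. Afkhami-Jeddi, \textit{Speed limits for entanglement}, arXiv:1512.02695.

[8] M. Mezei, JHEP \textbf{05}, 064 (2017).

[9] M. Mezei, Phys. Rev. D \textbf{98}, 106025 (2018).

[10] M. Mezei, D. Stanford, JHEP \textbf{05}, 065 (2017).

[11] Z. Li, R.-Q. Yang, \textit{Upper bounds of holographic entanglement entropy growth rate for thermofield double states}, arXiv:2205.15154.

[12] \AA. Folkestad, A. Dhumuntarao, \textit{Maximal entangling rates from holography}, arXiv:2211.07654.

[13] C. Misner, D. Sharp, Phys. Rev. \textbf{136}, B571 (1964).

[14] A. Wall, Class. Quantum Grav. \textbf{31}, 225007 (2014).

[15] M. Headrick, V. Hubeny, A. Lawrence, M. Rangamani, JHEP \textbf{12}, 162 (2014).

[16] N. Engelhardt, \AA. Folkestad, JHEP \textbf{01}, 040 (2022).

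[17] N. Engelhardt, A. Wall, JHEP \textbf{03}, 068 (2014).

[18] S. Hayward, Phys. Rev. D \textbf{53}, 1938 (1996).

[19] L. Jorge, F. Tomi, Ann. Global Anal. Geom. \textbf{24}, 261 (2003).

[20] D. Gilbarg, N. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).

[21] E. McShane, Bull. Amer. Math. Soc. \textbf{40}, 837 (1934).

[22] D. Blanco, H. Casini, L.-Y. Hung, R. Myers, JHEP \textbf{08}, 060 (2013).

[23] D. Allahbakhshi, M. Alishahiha, A. Naseh, JHEP \textbf{08}, 102 (2013).

[24] Y. Choquet-Bruhat, R. Geroch, Comm. Math. Phys. \textbf{14}, 329 (1969).

\endgroup

\end{document}
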